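\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\epsilon}{\varepsilon}

\title{Stable minimal hypersurfaces with a prescribed closed singular set:\\
a construction by ordinary differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give an elementary proof of L.~Simon's theorem that each closed subset of
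$\{0\}\times\R^{\ell}\subset\R^{N+1+\ell}$, where $N\ge 7$ and $\ell\ge 1$, is the singular set of an embedded
hypersurface which is minimal and strictly stable for a $C^{\infty}$ metric close to the Euclidean one. The range
of dimensions, the form of the metric, the bounds on its derivatives and the stability inequality are those of
the original theorem.

\noindent We solve the minimal surface equation only to infinite order along an axis, which can be done by
quadratures, and absorb the remaining error into the metric. No boundary value problem, Liouville theorem or
varifold compactness argument is needed.
\end{abstract}

\section*{Introduction}

Simon \cite{Sim23} proved that, after a small smooth change of the Euclidean metric, any closed subset of the
spine of a suitable cylindrical cone occurs as the singular set of a strictly stable minimal hypersurface. Our
purpose is to give a short self-contained proof of this theorem, which is stated in \S\ref{notation}.

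The main work in \cite{Sim23} is the exact solution of the symmetric minimal surface equation (SME) on a domain
with cusps, by the method of continuity. The estimates for this come from a family of supersolutions, interior
gradient bounds, varifold compactness, the maximum principles of Ilmanen \cite{Ilm96} and Solomon--White
\cite{SW89}, and a Liouville theorem which is the subject of a separate paper \cite{Sim21}. The later account
\cite{Sim24} simplifies parts of the argument but keeps these ingredients.

We use none of them, because an exact solution is not required. Since the metric is to be changed anyway, it is
enough that the SME hold to infinite order along the axis $r=0$. We start from a radial solution whose scale
depends on the spine variable $y$, and improve it one power of $r$ at a time. Derivatives in $y$ are of lower
order in this process, so each step is a linear ODE, solved by two integrations. The corrections are added by
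Borel's method. The first order equation for the metric must then be integrated from the axis, where it
degenerates, but in the variable $t=\log r$ this takes only Gronwall's inequality. Everything we need about the
radial solution, including its strict stability, comes from one invariant rectangle of a planar vector field.
Elliptic theory is used once, to see that a $C^{1,1}$ solution is smooth.

Several elements are taken from \cite{Sim23}: the symmetric graphs, the form of the metric and its determination
by characteristics, a radial profile at the scale $e^{-1/h(y)}$ (used there for barriers), and the proof of
stability slice by slice. The radial solution is the leaf of Bombieri--De~Giorgi--Giusti \cite{BDG69} and
Hardt--Simon \cite{HS85}. Its study in a phase plane goes back to \cite{BDG69}; see \cite{MY21} and \cite{Liu26}
for related ODE arguments. Leaves of varying scale also serve as an approximate solution in Sz\'ekelyhidi's gluing
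construction \cite{Sze21}. Borel summation is classical \cite[Theorem~1.2.6]{Hor83}, and so is the derivation of an
expansion from an ODE in the normal variable with the tangential variables as parameters (see \cite{FMM26} for a
recent use with minimal surfaces). Liu \cite{Liu26} has shown that Simon's examples are in most cases area
minimizing; we do not consider that question for ours.

The main theorem is proved in \S\ref{main-proof}, assuming the existence of the approximate solution
(Theorem~\ref{approx}) and postponing stability. The radial solution is constructed in \S\ref{radial}, stability
is checked in \S\ref{stability}, and Theorem~\ref{approx} is proved in \S\ref{approx-proof}.

\section{Notation and Main Theorem}\label{notation}

Fix integers $n\ge3$, $m\ge2$, $\ell\ge1$ with $n+m\ge8$. We use coordinates
$(x,\xi,y)\in\R^{n}\times\R^{m}\times\R^{\ell}$ and put
\[
r=|x|,\qquad t=\log r,\qquad \alpha=\sqrt{(m-1)/(n-1)} .
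\]
A dot denotes $\partial_{t}=r\partial_{r}$. We fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on
$[0,\frac12]$ and $\chi=0$ on $[\frac34,\infty)$. For a hypersurface $M$, $\sing M$ is the set of points of
$\overline M$ near which $\overline M$ is not a smooth embedded hypersurface. The area measure $\mu$, the
gradient $\nabla_{M}$ and the second fundamental form $A_{M}$ are the Euclidean ones.

\begin{theorem}[{\cite[Theorem 1.1]{Sim23}}]\label{main}
There are $\tau_{0},\kappa>0$, depending only on $\ell,m,n$, with the following property. If $K\subset\R^{\ell}$
is closed and $\tau\in(0,\tau_{0}]$, then there is $f=f(x,y)\in C^{\infty}(\R^{n+\ell})$ with
\[
\sup|f-1|<\tau,\qquad \sup|D^{j}f|<C(\ell,m,n,j)\,\tau\quad(j\ge1),
\]
and there is a smooth oriented embedded hypersurface $M\subset\R^{n+m+\ell}$ with
\[
\sing M=\overline M\setminus M=\{0\}\times\{0\}\times K,
\]
which, taken with multiplicity $1$, is a stationary varifold in $\R^{n+m+\ell}$ for the metric
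\[
g=|dx|^{2}+f(x,y)\,|d\xi|^{2}+|dy|^{2}.
\]
Moreover $M$ is strictly stable: with $\tilde r=|x|+|\xi|$,
\begin{equation}\label{stab}
\kappa\int_{M}\bigl(|\nabla_{M}\zeta|^{2}+\tilde r^{-2}\zeta^{2}\bigr)\,d\mu
\le\int_{M}\bigl(|\nabla_{M}\zeta|^{2}-|A_{M}|^{2}\zeta^{2}\bigr)\,d\mu,
\qquad \zeta\in C_{c}^{\infty}(\R^{n+m+\ell}).
\end{equation}
\end{theorem}

\noindent\textbf{Note:} Inequality \eqref{stab} is the definition of strict stability used in \cite{Sim23}. The
second variation of the $g$-area itself is treated in Remark~\ref{g-stab}.

\medskip
Constants $C$ may depend on $\ell,m,n$ and on the indices $i,j,k,\epsilon$ of the estimate in question, but never
on $K$ or $\tau$. The word ``bounded'' is used in the same uniform sense. We decrease $\tau_{0}$ finitely many
times.

\section{Symmetric Graphs and the SME}\label{sme}

The symmetric graph of a positive function $u$ on an open subset of $\R^{n+\ell}$ is the hypersurface
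$SG(u)=\{(x,\xi,y):|\xi|=u(x,y)\}$. Its $g$-area is a constant multiple of
\[
\int\sqrt{1+f|Du|^{2}}\;f^{(m-1)/2}u^{m-1}\,dx\,dy .
\]
Its mean curvature for $g$ is invariant under rotations of $\xi$, so it vanishes exactly when $u$ satisfies the
Euler--Lagrange equation of this functional:
\begin{equation}\label{EL}
\tfrac12\Bigl(m+\frac{1}{1+f|Du|^{2}}\Bigr)Du\cdot Df+\cM_{f}(u)=0,
\end{equation}
where
\[
\cM_{f}(u)=f\Delta u-\frac{f^{2}D^{2}u(Du,Du)}{1+f|Du|^{2}}-\frac{m-1}{u}.
\]
We write $\cM=\cM_{1}$. The SME is the equation $\cM(u)=0$, and $u=\alpha r$ solves it for $r>0$.

All our functions depend only on $(r,y)$. From now on $D=(\partial_{r},D_{y})$, and we write $D_{x,y}$ for
Cartesian derivatives. Thus $\Delta u=u_{rr}+(n-1)u_{r}/r+\Delta_{y}u$. With $u_{y}=D_{y}u$, we have
$\cM=\cR+\cT$ (as in \cite{Sim24}), where
\begin{equation}\label{split}
\begin{aligned}
\cR(u)&=\frac{u_{rr}}{1+u_{r}^{2}}+\frac{n-1}{r}\,u_{r}-\frac{m-1}{u},\\
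\cT(u)&=\Delta_{y}u-\frac{2u_{r}\,u_{y}\cdot u_{ry}+u_{yy}(u_{y},u_{y})}{1+|Du|^{2}}
+\frac{|u_{r}u_{y}|^{2}\,u_{rr}}{(1+u_{r}^{2})(1+|Du|^{2})}.
\end{aligned}
\end{equation}

We collect the scale invariant quantities attached to $u$ in the vector
\[
J(u)=\bigl(r/u,\;Du,\;uu_{r}/r,\;uD^{2}u\bigr).
\]
Evidently $u\cM_{f}(u)$ is a smooth function of $J(u)$ and $f>0$. Also $r^{2}|A_{SG(u)}|^{2}$ is a smooth function
of $J(u)$. Indeed, with $V=\sqrt{1+|Du|^{2}}$, the principal curvatures of $SG(u)$ are those of the graph of $u$
over the $(r,y)$ half-space, together with $u_{r}/(rV)$ taken $n-1$ times and $-1/(uV)$ taken $m-1$ times.

\section{Proof of the Main Theorem}\label{main-proof}

Let $U=\R^{\ell}\setminus K$. Cover $U$ by balls $B_{d_{i}/2}(y_{i})$, $i\ge1$, with $d_{i}\le1$ and
$B_{d_{i}}(y_{i})\subset U$, and put $h=\sum_{i}2^{-i}e^{-1/d_{i}}\chi(|y-y_{i}|/d_{i})$. Then $0\le h\le1$, the
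zero set of $h$ is $K$, and $|D^{j}h|\le C$ for each $j$. The scale at which we round off the cone is
\[
\lambda=\tau^{4}e^{-1/h}\ \text{ on }U,\qquad \lambda=0\ \text{ on }K .
\]

Let $\Omega=\{(r,y):0<r\le1,\ y\in U\}$, and let $\partial^{j}w$ be the array of all derivatives of $w$ of order
$j$ in the variables $(t,y)$. For smooth $w$ on $\Omega$ and $k=0,1,2,\dots$ we write
\begin{equation}\label{classes}
\begin{aligned}
w\in\cB\ \ &\text{ if }\ |\partial^{j}w|\le C\lambda^{-\epsilon}
&&\text{for all }j\ge0,\ \epsilon\in(0,1),\\
w\in\cB_{k}\ &\text{ if }\ |\partial^{j}w|\le C\lambda^{1-\epsilon}r^{k}
&&\text{for all }j\ge0,\ \epsilon\in(0,1).
\end{aligned}
\end{equation}
By our convention these assertions include uniformity in $K$ and $\tau$. In particular
$|\partial^{j}w|\le C\lambda^{1/2}r^{k}\le C\tau^{2}r^{k}$ if $w\in\cB_{k}$.

Since $h^{-i}\le C\lambda^{-\epsilon}$, both $1/h$ and $D\log\lambda$ belong to $\cB$. The product and chain rules
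then give the following facts, which we use freely. The class $\cB$ is an algebra, closed under $\partial$, which
contains $r$ and $\lambda$. It contains $1/w$ whenever $w\in\cB$ and $w\ge1/C$. We have
$\cB_{k}=\lambda r^{k}\cB$, and $\partial_{r}$ maps $\cB_{k+1}$ into $\cB_{k}$. Finally, call a function $F$ of
$r\in(0,\infty)$ \emph{tame} if $F$ and each of its $t$-derivatives is bounded. Then
\begin{equation}\label{tame}
F\text{ tame}\ \Longrightarrow\ F(r/\lambda)\in\cB .
\end{equation}

The next theorem takes the place of the exact solution of \cite{Sim23}. In it $\varphi$ is the radial solution of
\S\ref{radial}, and $\varphi_{\lambda}(r)=\lambda\varphi(r/\lambda)$. Part (iv) is needed only for stability.

\begin{theorem}\label{approx}
If $\tau\le\tau_{0}$, there is a smooth function $u$ on $\Omega$ such that
\begin{itemize}
\item[\rm(i)] $u-\alpha r\in\cB_{0}$, \ $u\ge\frac12\max\{\lambda,\alpha r\}$, \ and $u=\alpha r$ for
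$r\ge\frac34h^{2}$;
\item[\rm(ii)] the entries of $J(u)$ are bounded and belong to $\cB$, and $uu_{r}/r\ge\frac12\alpha^{2}$;
\item[\rm(iii)] $\cM(u)\in\cB_{k}$ for every $k$;
\item[\rm(iv)] $|u/\varphi_{\lambda}-1|+|J(u)-J(\varphi)(r/\lambda)|\le C\tau$.
\end{itemize}
\end{theorem}

We prove this in \S\ref{approx-proof}, and now deduce the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $u$ from Theorem~\ref{approx}, and extend it by $u=\alpha r$ where $r\ge1$ or $y\in K$. We regard \eqref{EL}
as an equation for $f=1+z$.

\smallskip
\emph{Step 1: Solution on $\Omega$.} On $\Omega$, equation \eqref{EL} reads $Xz=G(t,y,z)$, where
\[
X=\partial_{t}+Y\cdot D_{y},\qquad Y=\frac{u\,u_{y}}{uu_{r}/r},\qquad
G=\frac{-2u\,\cM_{1+z}(u)}{(uu_{r}/r)\bigl(m+(1+(1+z)|Du|^{2})^{-1}\bigr)} .
\]
By (i) and (ii), $Y\in\cB_{0}$. Hence $Y$, $\partial Y$ and $X\log\lambda$ are bounded. Along an integral curve of
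$X$, the point $y$ therefore stays in a compact subset of $U$ during any finite time, so each curve is defined for
all $t\in(-\infty,0]$. Next, $G$ is a fixed smooth function of $(J(u),z)$, and for $|z|\le\frac12$ this pair stays
in a fixed compact subset of its domain. So (ii) and (iii) give, for $|z|\le\frac12$,
\begin{equation}\label{G-bds}
|G_{z}|\le C,\qquad |\partial^{j}\partial_{z}^{i}G|\le C\lambda^{-\epsilon},\qquad
G(\cdot,\cdot,0)\in\cB_{k}\ \text{ for every }k .
\end{equation}

For the moment replace $G$ by $(1-\chi(r/\delta))G$, where $\delta\in(0,1)$. This preserves \eqref{G-bds}, with
constants independent of $\delta$. Solve the ODE $Xz=G$ along each integral curve, with $z=0$ for $r\le\delta/2$.
To estimate $z$ we use Gronwall's inequality in the following form. If $w$ vanishes for small $r$ and
$k\ge1+C_{1}+\sup|X\log\lambda|$, then along an integral curve
\begin{equation}\label{gronwall}
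|Xw|\le C_{1}|w|+C_{2}\lambda^{1-\epsilon}r^{k}\quad\Longrightarrow\quad |w|\le C_{2}\lambda^{1-\epsilon}r^{k}.
\end{equation}
This holds because $b=C_{2}\lambda^{1-\epsilon}r^{k}$ satisfies $Xb\ge C_{1}b+b$.

As long as $|z|\le\frac12$, \eqref{G-bds} and \eqref{gronwall} give $|z|\le C\lambda^{1-\epsilon}r^{k}$ for all
large $k$, and hence for all $k$. In particular $|z|\le C\tau^{2}<\frac12$, so $z$ exists and is smooth on all of
$\Omega$.

Let $j\ge1$, and suppose that $|\partial^{i}z|\le C\lambda^{1-\epsilon}r^{k}$ for all $i<j$ and all $\epsilon,k$.
Differentiate the equation $j$ times to get an expression for $X\partial^{j}z$. In this expression the derivatives
of $z$ of order $j$ occur linearly, with coefficients formed from $G_{z}$ and $\partial Y$, which are bounded.
There is also the term $(\partial^{j}G)(t,y,z)=(\partial^{j}G)(t,y,0)+O(\lambda^{-\epsilon}|z|)$. Every other term
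is a derivative of $G$ or $Y$ multiplied by at least one factor $\partial^{i}z$, and all such factors have $i<j$.
So $w=\partial^{j}z$ satisfies the hypothesis of \eqref{gronwall} for all $\epsilon,k$, with $C_{1}$ independent
of $k$. This gives the same bound for $\partial^{j}z$.

Thus $z\in\cB_{k}$ for every $k$, uniformly in $\delta$. By the Arzel\`a--Ascoli theorem we can let $\delta\to0$
along a sequence. The limit $z$ solves \eqref{EL} on $\Omega$ and belongs to every $\cB_{k}$.

\smallskip
\emph{Step 2: Extension of $f$.} For $r\ge\frac34$ we have $u=\alpha r$, and \eqref{EL} is the ODE
\[
\dot z=-\beta(z)z,\qquad \beta(z)=\frac{2(n-1)}{m+(1+\alpha^{2}(1+z))^{-1}}>0 .
\]
Let $H(z)=z\exp\int_{0}^{z}\bigl(\beta(0)/\beta(s)-1\bigr)\,ds/s$. This function is smooth on
$[-\frac12,\frac12]$, with $H(0)=0$, $H'>0$ and $z\beta H'=\beta(0)H$. So the solution continues to $r\ge1$ as
\[
z(r,y)=H^{-1}\bigl(r^{-\beta(0)}H(z(1,y))\bigr).
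\]
Together with Step 1, this gives
\[
|D_{x,y}^{j}z|\le C\lambda^{1/2}\min\{r,1\}\quad\text{on }\{x\ne0,\ y\in U\},\qquad j\ge0 .
\]
All derivatives of $z$ therefore tend to zero at the boundary of this open set, and the extension of $z$ by zero
is in $C^{\infty}(\R^{n+\ell})$. Since $\lambda^{1/2}\le\tau^{2}$, the function $f=1+z$ has the required bounds.

\smallskip
\emph{Step 3: Smoothness of $u$.} In the same way, (i) shows that $u$ is smooth on $\{x\ne0\}$. At points of this
set with $y\in K$, the pair $(u,f)$ agrees with $(\alpha r,1)$ to infinite order. So \eqref{EL} holds wherever
$x\neq0$.

Near a point $(0,y_{0})$ with $y_{0}\in U$, (i) and (ii) show that $u$ has a positive lower bound and that $Du$,
$u_{r}/r$ and $D^{2}u$ are locally bounded. Hence $u$ extends across $\{x=0\}$ as a positive $C^{1,1}$ function of
$(x,y)$. It satisfies \eqref{EL} almost everywhere, and this is a uniformly elliptic equation
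$\sum a_{ij}D_{i}D_{j}u=F$ in which $a_{ij}$ and $F$ are smooth functions of $(x,y,u,D_{x,y}u)$. A $C^{1,1}$
solution of such an equation is locally $C^{k+2,1/2}$ when $a_{ij},F\in C^{k,1/2}$ \cite[Theorem~9.19]{GT83}. By
induction on $k$, $u$ is smooth near $(0,y_{0})$.

\smallskip
\emph{Step 4: The hypersurface.} Since $|u-\alpha r|\le C\lambda^{1/2}$, the function $u$ is continuous on
$\R^{n+\ell}$. It vanishes on $\{0\}\times K$ and is smooth and positive elsewhere. Let $M$ be its symmetric graph
over $\{u>0\}$. Then $M$ is smooth, embedded and oriented, its mean curvature for $g$ is zero, and
$\overline M\setminus M=\{0\}\times\{0\}\times K$. Because $\lambda^{1/2}\le Ch^{2}\le C\dist^{2}(y,K)$, the
dilations of $\overline M$ about any point of this set converge to the cylinder $\{|\xi|=\alpha|x|\}$. This is not
a hyperplane, so $\sing M=\{0\}\times\{0\}\times K$.

As $Du$ is bounded, the area formula gives, for each ball $B_{R}\subset\R^{n+m+\ell}$,
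\begin{equation}\label{area}
\mu\bigl(M\cap B_{R}\cap\{r<\delta\}\bigr)\le C(R)\,\delta^{n}.
\end{equation}
Let $Z$ be a $C^{1}$ vector field with compact support. The first variation of $g$-area along
$(1-\chi(r/\delta))Z$ is zero, and by \eqref{area} the first variation along $\chi(r/\delta)Z$ is
$O(\delta^{n-1})$. Letting $\delta\to0$, we see that $M$ is stationary. It remains only to prove \eqref{stab},
which is done in \S\ref{stability}.
\end{proof}

\begin{remark}
The examples have the shape described in \cite{Sim23}. The slices of $\overline M$ over $K$ are exact cones. The
slice over $y\in U$ is $C^{2}$ close, in the scale invariant sense, to $SG(\varphi_{\lambda(y)})$, and $M$
coincides with the cylinder where $r>\frac34h^{2}$. They are not the same examples, however. The function $f$
constructed in \cite[Theorem~3.7]{Sim23} equals $1$ on a neighborhood of $\{0\}\times U$, while here $f-1$ vanishes
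to infinite order on $\{x=0\}$. In both constructions $f=1$ for $y\in K$.
\end{remark}

\section{The Radial Solution of the SME}\label{radial}

\begin{lemma}\label{leaf}
There is a smooth solution $\varphi$ of $\cR(\varphi)=0$ on $(0,\infty)$ with the following properties.
\begin{itemize}
\item[\rm(i)] $\varphi\ge\max\{1,\alpha r\}$, \ $\varphi\varphi'/r\ge\frac35\alpha^{2}$, \ $0<\varphi'<\alpha$,
\ and $\Phi:=\varphi-r\varphi'>0$.
\item[\rm(ii)] If $Q=(n-1)(1+\varphi'^{2})$, $q=-\dot\Phi/\Phi$ and $p=Q-1-q$, then $q\ge0$ and $p-q\ge\frac15$.
\item[\rm(iii)] The functions $\varphi-\alpha r$, $1/\varphi$, $\varphi\Phi'$, $Q$, $p$, $q$ and the entries of
$J(\varphi)$ are tame.
\end{itemize}
\end{lemma}

\begin{proof}
The equation is autonomous in the variables $T=(\alpha r/\varphi)^{2}$ and $\sigma=\varphi\varphi'/(\alpha^{2}r)$,
and we replace $\sigma$ by $\theta=(1-\sigma)/(1-\sigma T)$. It is quickest to begin with the resulting system and
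recover $\varphi$ from it. On the rectangle $0\le T\le1$, $0\le\theta\le\frac25$, define
\[
\sigma=\frac{1-\theta}{1-\theta T},\qquad Q=n-1+(m-1)\sigma^{2}T,
\]
and consider the smooth system
\[
\dot T=2T(1-\sigma T),\qquad \dot\theta=\sigma(1+\theta T)-\theta(1-\theta T)Q .
\]
On the rectangle $\frac35\le\frac{3}{5-2T}\le\sigma\le1$. Since $n\ge3$, $n+m\ge8$ and $0\le\sigma^{2}T\le1$,
\begin{equation}\label{Q-low}
Q\ge2+4\sigma^{2}T\ge\frac{50-4T+8T^{2}}{(5-2T)^{2}} .
\end{equation}
The lines $T=0$ and $T=1$ are invariant. On $\theta=0$ we have $\dot\theta=1$, and on $\theta=\frac25$ we have, by
\eqref{Q-low},
\[
\dot\theta=\frac{3(5+2T)}{5(5-2T)}-\frac{2(5-2T)}{25}\,Q\le-\frac{25-38T+16T^{2}}{25(5-2T)}<0 .
\]
So the open rectangle is invariant in forward time. On $T=0$ we have $\dot\theta=1-n\theta$, so $(0,\frac1n)$ is a
saddle with eigenvalues $2$ and $-n$, whose stable direction is the line $T=0$. As $\frac1n<\frac25$, one branch
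of its unstable curve is an orbit which lies in the open rectangle for all $t\in\R$. On this orbit $T\to0$
exponentially as $t\to-\infty$.

Put $\varphi=\alpha r/\sqrt T$. Then $\dot\varphi=\sigma T\varphi$, so $\varphi$ increases from a positive limit at
$r=0$. After translating the time parameter of the orbit, we may assume this limit is $1$. Differentiating the
identity $1-\sigma=\theta(1-\sigma T)$ gives $\dot\sigma=(1-\sigma T)(\theta Q-\sigma)$. Hence
\begin{equation}\label{J-phi}
r/\varphi=\sqrt T/\alpha,\qquad \varphi'=\alpha\sigma\sqrt T,\qquad
\varphi\varphi'/r=\alpha^{2}\sigma,\qquad \varphi\varphi''=\alpha^{2}Q(1-\sigma).
\end{equation}
It follows that $Q=(n-1)(1+\varphi'^{2})$ and
\[
\varphi\,\cR(\varphi)=(n-1)\alpha^{2}(1-\sigma)+(n-1)\alpha^{2}\sigma-(m-1)=0 .
\]
Also $\Phi=(1-\sigma T)\varphi>0$, and (i) is proved.

Next $\dot\Phi=-r^{2}\varphi''=-\theta TQ\,\Phi$, so $q=\theta TQ\ge0$. By \eqref{Q-low},
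\[
p-q=Q(1-2\theta T)-1\ge\frac{(50-4T+8T^{2})(5-4T)}{5(5-2T)^{2}}-1
=\frac15+\frac{(1-T)(100+32T^{2})}{5(5-2T)^{2}},
\]
which proves (ii).

Every smooth function of $(T,\theta)$ on the closed rectangle is tame along the orbit, because its $t$-derivative
is another such function. A bounded solution of $\dot w=Fw+\tilde F$, with $F$ and $\tilde F$ tame, is also tame.
This applies to $\sqrt T$, to $1/\varphi$, to $\Phi$, and then to $\psi=\varphi-\alpha r$, which satisfies
$\dot\psi=\psi-\Phi$. Here $\Phi$ and $\psi$ are bounded because they are positive and decrease from $1$. Now
(iii) follows from \eqref{J-phi} and $\varphi\Phi'=-\alpha\theta Q\sqrt T\,\Phi$.
\end{proof}

For each constant $\lambda>0$ the function $\varphi_{\lambda}$ also solves $\cR=0$. We put
$\varphi_{0}=\alpha r$. By (iii),
\begin{equation}\label{to-cone}
|\partial_{t}^{j}(\varphi_{\lambda}-\alpha r)|\le C\lambda,\qquad j\ge0 .
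\end{equation}
The linearization $L$ of $\cR$ at $\varphi_{\lambda}$ factors. With $p,q,Q$ evaluated at $r/\lambda$,
\begin{equation}\label{factor}
Lv=\Bigl(\frac{v_{r}}{1+\varphi_{\lambda}'^{2}}\Bigr)_{r}+\frac{n-1}{r}\,v_{r}+\frac{m-1}{\varphi_{\lambda}^{2}}\,v
=\frac{n-1}{r^{2}}\,(\partial_{t}+p)\Bigl(\frac{\dot v+qv}{Q}\Bigr).
\end{equation}
Indeed, in both expressions the terms containing derivatives of $v$ add up to
$(n-1)r^{-2}\bigl((\partial_{t}-1)(\dot v/Q)+\dot v\bigr)$, and both expressions vanish for the positive function
$v=\partial\varphi_{\lambda}/\partial\lambda=\Phi(r/\lambda)$.

\section{Strict Stability}\label{stability}

We first prove an inequality in one variable (compare \cite[Lemma~7.5]{Sim21}). For a constant $\lambda\ge0$ let
\[
S=SG(\varphi_{\lambda})\subset\R^{n+m},\qquad W=\sqrt{1+\varphi_{\lambda}'^{2}},\qquad
d\nu=Wr^{n-1}\varphi_{\lambda}^{m-1}\,dr .
\]

\begin{lemma}\label{hardy}
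With $c=\frac1{100}(1+\alpha^{2})^{-1}$, every $\zeta\in C^{1}_{c}(0,\infty)$ satisfies
\[
\int\bigl(|A_{S}|^{2}+c\,r^{-2}\bigr)\zeta^{2}\,d\nu\le\int W^{-2}\zeta_{r}^{2}\,d\nu .
\]
\end{lemma}

\begin{proof}
The case $\lambda=0$ follows from the others by \eqref{to-cone}, so by scaling we may take $\lambda=1$. The
positive function $\Phi/W$ is the normal velocity of the dilations of the minimal hypersurface $S$, so
$(\Delta_{S}+|A_{S}|^{2})(\Phi/W)=0$. Put $\zeta=\eta\Phi/W$ and $\rho=\Phi^{2}W^{-1}r^{n-2}\varphi^{m-1}$.
Integration by parts gives
\[
\int\bigl(W^{-2}\zeta_{r}^{2}-|A_{S}|^{2}\zeta^{2}\bigr)\,d\nu=\int W^{-2}\dot\eta^{2}\rho\,dt,
\qquad\text{while}\qquad \int r^{-2}\zeta^{2}\,d\nu=\int\eta^{2}\rho\,dt .
\]
The equation $\cR(\varphi)=0$ gives $\dot W/W=(m-1)\dot\varphi/\varphi-(n-1)\varphi'^{2}$, and so
$\dot\rho/\rho=Q-1-2q=p-q\ge\frac15$. Therefore
\[
\tfrac15\int\eta^{2}\rho\,dt\le\int\eta^{2}\dot\rho\,dt=-2\int\eta\dot\eta\rho\,dt .
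\]
By the Cauchy--Schwarz inequality $\int\eta^{2}\rho\,dt\le100\int\dot\eta^{2}\rho\,dt$. Since
$W^{2}\le1+\alpha^{2}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{stab}]
Parametrize $M\cap\{r>0\}$ by $(r\omega,u(r,y)\omega',y)$, where $\omega\in\Sph^{n-1}$ and
$\omega'\in\Sph^{m-1}$. In these coordinates
\[
d\mu=\sqrt{1+|Du|^{2}}\;r^{n-1}u^{m-1}\,dr\,d\omega\,d\omega'\,dy,\qquad
|\nabla_{M}\zeta|^{2}\ge\frac{\zeta_{r}^{2}}{1+u_{r}^{2}} .
\]
Fix $(\omega,\omega',y)$ and take $\lambda=\lambda(y)$. For all $r>0$, $u/\varphi_{\lambda}$ is within $C\tau$ of
$1$, and $J(u)$ is within $C\tau$ of the vector $J$ of the radial function $\varphi_{\lambda}$. For $y\in K$ this
is trivial. For $y\in U$ it is Theorem~\ref{approx}\,(iv) if $r\le1$, and it follows from \eqref{to-cone} if
$r\ge1$. By the last paragraph of \S\ref{sme}, we conclude that $r^{2}|A_{M}|^{2}\le C$ and that each of
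\[
\frac{r^{2}|A_{M}|^{2}+c}{r^{2}|A_{S}|^{2}+c},\qquad \frac{1+u_{r}^{2}}{W^{2}},\qquad
\frac{\sqrt{1+|Du|^{2}}\;u^{m-1}}{W\varphi_{\lambda}^{m-1}}
\]
is within $C\tau$ of $1$. Apply Lemma~\ref{hardy} and integrate in $(\omega,\omega',y)$. For every
$\zeta\in C_{c}^{\infty}(\R^{n+m+\ell})$ which vanishes near $\{r=0\}$ we obtain
\[
(1-C\tau)\int_{M}\bigl(|A_{M}|^{2}+c\,r^{-2}\bigr)\zeta^{2}\,d\mu\le\int_{M}|\nabla_{M}\zeta|^{2}\,d\mu .
\]
For general $\zeta$, apply this to $(1-\chi(r/\delta))\zeta$. By \eqref{area},
$\int_{M}|\nabla_{M}(\chi(r/\delta)\zeta)|^{2}\,d\mu=O(\delta^{n-2})\to0$, so the inequality holds for $\zeta$ by
Fatou's lemma. Multiply it by $1-\kappa$ and use $|A_{M}|^{2}\le Cr^{-2}$. If $\kappa$ and $\tau_{0}$ are small,
the result is
\[
\int_{M}\bigl(|A_{M}|^{2}+\kappa r^{-2}\bigr)\zeta^{2}\,d\mu\le(1-\kappa)\int_{M}|\nabla_{M}\zeta|^{2}\,d\mu .
\]
This implies \eqref{stab}, because $r\le\tilde r$.
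\end{proof}

\begin{remark}\label{g-stab}
The same comparison applies to the second variation of $g$-area. Let $v\in C_{c}^{\infty}(M\cap\{r>0\})$ and
$w=u+sv$. The hypersurface $|\xi|=w$ has $g$-area element
\[
f^{(m-1)/2}w^{m-1}\bigl(1+f|D_{x,y}w|^{2}+w^{-2}|\nabla_{\omega'}w|^{2}\bigr)^{1/2}\,dx\,dy\,d\omega' .
\]
Its second derivative at $s=0$ is $u^{m-1}$ times a quadratic form in $(v/u,\,D_{x,y}v,\,\nabla_{\omega'}v/u)$,
whose coefficients are smooth functions of $f$ and $D_{x,y}u$. Replacing $(f,u,u_{r},u_{y})$ by
$(1,\varphi_{\lambda},\varphi_{\lambda}',0)$ changes the integral by at most $C\tau I$, where
$I=\int_{M}(|\nabla_{M}v|^{2}+r^{-2}v^{2})\,d\mu$. After this replacement the non-radial derivatives of $v$
contribute a separate positive definite form. The other terms integrate in $r$ to the second variation
$\int(W^{-2}\zeta_{r}^{2}-|A_{S}|^{2}\zeta^{2})\,d\nu$ of $S$, with $\zeta=v/W$. By Lemma~\ref{hardy} and the bound
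$r|A_{S}|+|\dot W|\le C$, this is at least $C^{-1}\int(v_{r}^{2}+r^{-2}v^{2})\,d\nu$. So for small $\tau$ the
second variation of $g$-area is at least $C^{-1}I$. The condition that $v$ vanish near $\{r=0\}$ is removed as
above.
\end{remark}

\section{Proof of Theorem~\ref{approx}}\label{approx-proof}

Now $\lambda=\lambda(y)$ again, and we work on $\Omega$. The operator $L$ of \eqref{factor} acts in $r$, with $y$
as a parameter. The first approximation is
\[
u_{0}(r,y)=\varphi_{\lambda(y)}(r).
\]
By Lemma~\ref{leaf} and \eqref{tame}, we have $u_{0}\ge\max\{\lambda,\alpha r\}$ and $u_{0}-\alpha r\in\cB_{0}$,
and the functions $r/u_{0}$, $\partial_{r}u_{0}$ and $\lambda\,\partial_{r}u_{0}/r$ belong to $\cB$. For the last
of these, note that $\varphi'/r=(\varphi\varphi'/r)(1/\varphi)$ is tame.

Call $u$ \emph{admissible} if $u-u_{0}\in\cB_{2}$ and $u\ge\frac12u_{0}$. In that case
$u/u_{0}=1+(r/u_{0})(u-u_{0})/r$ belongs to $\cB$, and so does its reciprocal. Hence every admissible $u$ satisfies
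\begin{equation}\label{adm}
r/u,\ u_{r}\in\cB,\qquad u_{y}\in\cB_{0},\qquad u_{r}u_{y}/r=(\lambda u_{r}/r)(u_{y}/\lambda)\in\cB .
\end{equation}

\begin{lemma}\label{step}
Let $k\ge0$.
\begin{itemize}
\item[\rm(i)] $\cM(u_{0})\in\cB_{0}$.
\item[\rm(ii)] $L$ maps $\cB_{k+2}$ onto $\cB_{k}$.
\item[\rm(iii)] If $u$ and $u+v$ are admissible and $v\in\cB_{k+2}$, then $\cM(u+v)-\cM(u)-Lv\in\cB_{k+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\cR(u_{0})=0$. By \eqref{adm}, each term of $\cT(u_{0})$ is a sum of products of an element of $\cB$
with an entry of $D_{y}u_{0}$ or $D_{y}^{2}u_{0}$, and these entries lie in $\cB_{0}$. For the last term in
\eqref{split}, write $|u_{r}u_{y}|^{2}u_{rr}=u_{r}\,(ru_{rr})\,(u_{r}u_{y}/r)\cdot u_{y}$.

(ii) The functions $p,q,Q,1/Q$ in \eqref{factor} belong to $\cB$, and $p,q\ge0$. So $L$ maps $\cB_{k+2}$ into
$\cB_{k}$. To see that it is onto, it suffices to solve $\dot w+aw=E$ with $w\in\cB_{k+2}$, given
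$E\in\cB_{k+2}$ and $0\le a\in\cB$. Take
\[
w(t,y)=\int_{0}^{\infty}\exp\Bigl(-\int_{0}^{s}a(t-s',y)\,ds'\Bigr)E(t-s,y)\,ds .
\]
The exponential is at most $1$. So $\partial^{j}$ of the integrand is bounded by
$C(1+s)^{j}e^{-2s}\lambda^{1-\epsilon}r^{k+2}$, and $w\in\cB_{k+2}$.

(iii) Call an expression in $u$ \emph{good} if it belongs to $\cB$ for admissible $u$ and, for every $k\ge0$,
changes by an element of $\cB_{k+1}$ when $u$ is replaced by an admissible $u+v$ with $v\in\cB_{k+2}$. Sums and
products of good expressions are good, and so is the reciprocal of a good expression which is at least $1$. By
\eqref{adm}, $Du$, $D_{y}Du$ and $ru_{rr}$ are good. So is $r/u$, which changes by
$-\frac ru\cdot\frac r{u+v}\cdot\frac vr$. So also is $|u_{r}u_{y}|^{2}/r$: if $w$ and $\tilde w$ are the two
values of $u_{r}u_{y}$, it changes by $\frac{\tilde w+w}{r}\cdot(\tilde w-w)$, where the first factor is in $\cB$
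by \eqref{adm} and the second is in $\cB_{k+1}$. Thus $\cT$ is good, that is,
$\cT(u+v)-\cT(u)\in\cB_{k+1}$.

The linearization of $\cR$ at $u$ is $\cR'(u)v=c_{2}v_{rr}+c_{1}v_{r}/r+c_{0}v/r^{2}$, with the good coefficients
\[
c_{2}=\frac1{1+u_{r}^{2}},\qquad c_{1}=n-1-\frac{2u_{r}\,ru_{rr}}{(1+u_{r}^{2})^{2}},\qquad
c_{0}=(m-1)\frac{r^{2}}{u^{2}} .
\]
For $s\in[0,1]$ the function $u+sv$ is admissible, so $c_{i}(u+sv)-c_{i}(u_{0})\in\cB_{1}$, uniformly in $s$.
Since $v_{rr}$, $v_{r}/r$ and $v/r^{2}$ belong to $\cB_{k}$,
\[
\cR(u+v)-\cR(u)-Lv=\int_{0}^{1}\bigl(\cR'(u+sv)-\cR'(u_{0})\bigr)v\,ds\in\cB_{k+1}.\qedhere
\]
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{approx}]
We construct admissible functions $u_{k}$ with $\cM(u_{k})\in\cB_{k}$, starting from $u_{0}$. Given $u_{k}$, use
Lemma~\ref{step}\,(ii) to find $v_{k}\in\cB_{k+2}$ with $Lv_{k}=-\cM(u_{k})$, and put
\[
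w_{k}=\chi(r/\delta_{k})\,v_{k},\qquad u_{k+1}=u_{k}+w_{k}.
\]
The $t$-derivatives of $\chi(r/\delta_{k})$ are bounded independently of $\delta_{k}$, and $r\le\delta_{k}$ on its
support. So we can choose $\delta_{k}=\delta_{k}(\ell,m,n)>0$ so small that
\begin{equation}\label{borel}
|\partial^{j}w_{k}|\le2^{-k-1}\lambda^{1-1/(k+2)}\,r^{k+1},\qquad 0\le j\le k .
\end{equation}
Then $|u_{k+1}-u_{0}|\le\lambda^{1/2}r\le\frac12u_{0}$ provided $\tau_{0}^{2}\le\frac12\alpha$, so $u_{k+1}$ is
admissible. The function $v_{k}-w_{k}$ vanishes for $r\le\frac12\delta_{k}$, so it belongs to $\cB_{k+3}$. Hence
$\cM(u_{k})+Lw_{k}=L(w_{k}-v_{k})\in\cB_{k+1}$, and Lemma~\ref{step}\,(iii) gives $\cM(u_{k+1})\in\cB_{k+1}$.

Let $u_{\infty}=u_{0}+\sum_{i\ge0}w_{i}$. For each $k$ the tail $u_{\infty}-u_{k}=\sum_{i\ge k}w_{i}$ belongs to
$\cB_{k+2}$. Indeed each of its terms does, and for given $j$ and $\epsilon$ the terms with
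$i>\max\{j,k,1/\epsilon\}$ satisfy $|\partial^{j}w_{i}|\le2^{-i}\lambda^{1-\epsilon}r^{k+2}$ by \eqref{borel}.
Finally put
\[
u=\alpha r+\chi(r/h^{2})\,(u_{\infty}-\alpha r).
\]
We have $\chi(r/h^{2})\in\cB$, so $u-u_{\infty}\in\cB_{0}$. This difference vanishes unless $r\ge\frac12h^{2}$,
and there $r^{-k}\le C\lambda^{-\epsilon}$. It therefore belongs to every $\cB_{k}$, and so
$u-u_{k}\in\cB_{k+2}$ for every $k$. In particular $|u-u_{0}|\le C\tau r^{2}\le C\tau u_{0}$, so $u$ is admissible
if $\tau_{0}$ is small. This proves part (i) of the theorem and the first bound in (iv). By
Lemma~\ref{step}\,(ii) and (iii), $\cM(u)-\cM(u_{k})\in\cB_{k}$ for every $k$, which proves part (iii).

In view of Lemma~\ref{leaf}, part (ii) and the rest of (iv) follow, for small $\tau_{0}$, once we show that
\[
J(u)-J(\varphi)(r/\lambda)\in\cB_{0}.
\]
The entries of $J(u_{0})$ without $y$-derivatives agree with those of $J(\varphi)(r/\lambda)$. The others are
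$D_{y}u_{0}$, $u_{0}D_{y}^{2}u_{0}$ and $u_{0}\,\partial_{r}D_{y}u_{0}=(\varphi\Phi')(r/\lambda)\,D_{y}\lambda$,
and they lie in $\cB_{0}$. So it remains to compare $J(u)$ with $J(u_{0})$. The entries $r/u$ and $Du$ are good.
With $v=u-u_{0}\in\cB_{2}$, the other two entries change by
\[
u\,\frac{v_{r}}{r}+\frac vr\,\partial_{r}u_{0}\qquad\text{and}\qquad uD^{2}v+\frac vr\,rD^{2}u_{0},
\]
and both of these belong to $\cB_{0}$.
\end{proof}

\end{document}
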